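# Hard dilepton production from a magnetized hot QCD medium at orders $(eB)^2$ and $\alpha_s(eB)^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the leading dependence of the thermal dilepton rate on a constant magnetic field for massless quarks. The rate has no term linear in the field. At one loop we obtain the complete ${\cal O}[(eB)^2]$ term in elementary functions, for any pair mass $M$, momentum, emission angle, temperature and chemical potential. For $M\gg\pi T,\sqrt{|eB|}$ we also obtain the complete ${\cal O}(\alpha_s)$ correction to the leading power, at any value of $eB/T^2$. It follows from the second moments of the photon structure functions and from the enthalpy and magnetization of the quark gas. The correction contains $\alpha_s\ln(M^2/T^2)$, which we resum. As $M\to\infty$ the magnetic term does not approach its free-quark value, but $0.743$ times that value for three flavors. The elliptic flow and lepton angular distribution induced by the field are given to the same order.

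## I. Introduction

Noncentral heavy ion collisions produce a quark-gluon plasma together with a strong, rapidly decaying magnetic field [1]. Lepton pairs leave the plasma without rescattering, and those of large invariant mass $M$ come mostly from its early stage, when the field is largest. Even then $|eB|\ll M^2$ for such pairs, so an expansion in the field is appropriate.

The emission rate is fixed by the spectral function of the electromagnetic current [2]. At zero field its ${\cal O}(\alpha_s)$ correction is known at general momentum [3]. Caron-Huot [4] showed that its large-mass behavior follows from the operator product expansion (OPE) and the anomalous dimensions of the quark and gluon stress tensors.

Less is known in a magnetic field. Das, Haque, Mustafa and Roy [5] computed the hard rate for a pair at rest. They used one resummed quark propagator and one free propagator truncated at ${\cal O}(eB)$, and found a marginal effect. Bandyopadhyay and Mallik [6] wrote down the one-loop integrand at ${\cal O}[(eB)^2]$. They evaluated one of its terms and left the others, along with the QCD correction, for future work. The one-loop rate in an arbitrary field is known as a double sum over Landau levels [7–9]. In their numerical evaluation, Wang and Shovkovy [9] found that at large mass it approaches the Born rate, with an elliptic flow consistent with zero. Lepton polarization has also been studied numerically [10]. Particular interaction effects have been considered, such as the conversion of the plasma stress tensor into photons in a field [11] and the change of soft bremsstrahlung through the density and screening mass [12]. To our knowledge there is no complete QCD correction to the magnetic part of the hard rate.

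In this paper we obtain three results:

1. The complete one-loop ${\cal O}[(eB)^2]$ rate in closed form, Eqs. (15)–(17).
2. The complete ${\cal O}(\alpha_s)$ correction to the leading magnetic term at large mass, Eqs. (30)–(33).
3. The leading-logarithmic resummation and its large-mass limit, Eqs. (35) and (36).

For the last two we extend the method of Ref. [4] by treating the background field as the expectation value of a twist-two photon operator. Such operators were introduced by Witten for the photon structure function [13], and we use their published anomalous dimensions [14].

The paper is organized as follows. Section II gives the notation, the propagator and the cut of the quark loop. Section III derives the rate, first at one loop and then with QCD corrections. We conclude in Sec. IV. Two appendices contain the mass derivatives and a comparison with the exact Landau-level sum.

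## II. Notation and quark propagator in a background magnetic field

The field points along $z$ in the rest frame of the plasma, whose four-velocity is $u^\mu$. The pair has momentum $P^\mu=(\omega,\mathbf p)$, with $M^2=\omega^2-p^2>0$, and $p_\perp$ is the component perpendicular to the field. There are $n_f$ massless quarks with charges $e_fe$ and chemical potentials $\mu_f$. We write

$$b_f=|e_f\,eB|,\qquad \Sigma_n=\sum_f e_f^n,\qquad a=\frac{\alpha_s}{4\pi},\qquad N_c=3,\qquad C_F=\frac43 .$$

Let $G^{\mu\nu}$ be the retarded correlator of $J^\mu=\sum_fe_f\bar\psi_f\gamma^\mu\psi_f$, and let

$$\rho^{\mu\nu}(P)=\frac12\int d^4x\,e^{iP\cdot x}\langle[J^\mu(x),J^\nu(0)]\rangle,\qquad G_V=-G^\mu{}_\mu,\qquad \rho_V=-\rho^\mu{}_\mu={\rm Im}\,G_V .\tag{1}$$

As in Refs. [5, 9], the leptons are treated as free and massless.

In Euclidean notation, the translation-invariant part of the quark propagator is [15]

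$$S(K)=-i\int_0^\infty ds\;e^{-sK_\parallel^2-k_\perp^2t/b}\Big[\gamma\!\cdot\!K_\parallel\,(1\pm i\gamma_1\gamma_2\,t)+\gamma\!\cdot\!k_\perp\,(1-t^2)\Big],\qquad t=\tanh bs .\tag{2}$$

Here $K_\parallel^2=K_0^2+k_z^2$, and the sign depends on that of $e_feB$. The Schwinger phases cancel in the current correlator. Fermionic Matsubara frequencies never vanish, so Eq. (2) can be expanded in $b$ without a quark mass as an infrared regulator.

### A. Absence of a term linear in the field

The antiunitary transformation $PT$ reverses $B$, preserves the quark numbers, and takes $J^\mu(x)$ to $J^\mu(-x)$. Together with translation invariance it gives

$$\langle J^\mu(x)J^\nu(0)\rangle_B=\langle J^\nu(0)J^\mu(-x)\rangle_{-B}=\langle J^\nu(x)J^\mu(0)\rangle_{-B}.$$

This implies the Onsager relation

$$\rho^{\mu\nu}(P;B)=\rho^{\nu\mu}(P;-B).\tag{3}$$

The spin-summed lepton tensor is symmetric. The equilibrium rate is therefore even in $B$, to all orders in $\alpha_s$ and at any $\mu_f$.

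This explains the small effect found in Ref. [5]. There the explicit factor $eB$ multiplies the splitting between left- and right-handed modes, which is itself of order $\alpha_s\,eB$. The field dependence obtained is thus a part of the $\alpha_s(eB)^2$ and higher terms. The leading term, of order $\alpha_s^0(eB)^2$, requires both propagators to second order.

### B. Spectral function of the quark loop

Higher powers of propagators can be generated by differentiating with respect to auxiliary masses $m_1^2$ and $m_2^2$, as in Ref. [6]. Put $K'=K-P$, $\sigma=(m_1^2+m_2^2)/2$ and $\delta=m_1^2-m_2^2$.

For $M^2>0$ and small auxiliary masses, only the pair cut contributes. Let the quark and antiquark have energies $\omega/2\pm E$. The statistical weight is

$$w(E)=1-n_F\!\left(\tfrac\omega2+E-\mu_f\right)-n_F\!\left(\tfrac\omega2-E+\mu_f\right).\tag{4}$$

The mass-shell conditions fix the quark momentum $k_L$ along $\mathbf p$ and its squared momentum $\Delta$ orthogonal to $\mathbf p$:

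$$k_L=\frac{2E\omega+p^2-\delta}{2p},\qquad \Delta=\left(\frac\omega2+E\right)^2-m_1^2-k_L^2 .\tag{5}$$

Define

$$\Phi_j=\frac1p\int_{\Delta>0}dE\;w(E)\,\frac{\Delta^j}{j!},\qquad s_i=-\frac{\partial}{\partial m_i^2},\qquad s=s_1+s_2,\qquad r=s_1s_2 .\tag{6}$$

Then $s\Phi_j=\Phi_{j-1}$, which also defines $\Phi_j$ for negative $j$. The imaginary part of the scalar thermal loop with propagators $(K^2+m_1^2)^{-1}(K'^2+m_2^2)^{-1}$ is $\Phi_0/16\pi$.

Transverse numerators replace $\Phi_0$ as follows:

$$k_\perp^2\to\Phi_1+p_\perp^2s_2^2\Phi_2,\qquad k_\perp'^2\to\Phi_1+p_\perp^2s_1^2\Phi_2,\qquad k_\perp\!\cdot k'_\perp\to\Phi_1-p_\perp^2\,r\,\Phi_2 .\tag{7}$$

To prove the first rule, average over the azimuth around $\mathbf p$. This gives $k_\perp^2\to\Delta+(p_\perp^2/p^2)(k_L^2-\Delta/2)$. Equation (5) gives $s_2^2(\Delta^2/2)=(k_L^2-\Delta/2)/p^2$, so the two expressions agree. The other rules follow in the same way, with $k_L^2$ replaced by $(k_L-p)^2$ and by $k_L(k_L-p)$.

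Finally, $K\cdot K'$ may be replaced by $M^2/2-\sigma$. The difference cancels a propagator and has no cut.

## III. Dilepton production

The differential rate is [2]

$$R\equiv\frac{dN}{d^4x\,d^4P}=\frac{\alpha^2}{3\pi^3M^2}\,\frac{\rho_V}{e^{\omega/T}-1}.\tag{8}$$

At one loop, the Dirac trace of two propagators (2) gives

$$G_V=8N_c\sum_fe_f^2\;T\sum_{K_0}\int\frac{d^3k}{(2\pi)^3}\,{\cal N},$$

$${\cal N}=\int_0^\infty\! ds_1ds_2\;e^{-s_1K_\parallel^2-s_2K_\parallel'^2-(t_1k_\perp^2+t_2k_\perp'^2)/b}\Big[K_\parallel\!\cdot\!K'_\parallel(1-t_1t_2)+k_\perp\!\cdot\!k'_\perp(1-t_1^2)(1-t_2^2)\Big],\tag{9}$$

where $t_i=\tanh bs_i$. Once the auxiliary masses are introduced, a power of the proper time $s_i$ acts as the derivative $s_i$ of Eq. (6).

### A. Dilepton rate at vanishing magnetic field

For $b=0$ the cut of Eq. (9) is

$$\rho_V=\frac{N_cM^2}{4\pi}\sum_fe_f^2\,\bar w,\qquad \bar w=\frac1p\int_{-p/2}^{p/2}dE\,w(E),\tag{10}$$

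which is the Born rate. The magnetic term will also involve $w$ at the two kinematic end points:

$$w_0=\frac{w(\frac p2)+w(-\frac p2)}2,\qquad w_1=\frac p4\Big[w'(\tfrac p2)-w'(-\tfrac p2)\Big],\qquad w_2=\frac{p^2}8\Big[w''(\tfrac p2)+w''(-\tfrac p2)\Big].\tag{11}$$

For $\mu_f=0$, with $\vartheta_\pm=\tanh[(\omega\pm p)/4T]$, these are

$$\begin{aligned}\bar w&=\frac{2T}p\ln\frac{\cosh[(\omega+p)/4T]}{\cosh[(\omega-p)/4T]},&w_0&=\frac{\vartheta_++\vartheta_-}2,\\ w_1&=\frac{p}{8T}(\vartheta_-^2-\vartheta_+^2),&w_2&=-\frac{p^2}{16T^2}\sum_\pm\vartheta_\pm(1-\vartheta_\pm^2).\end{aligned}\tag{12}$$

For $\mu_f\ne0$, each expression is averaged over the two shifts $\omega\to\omega\pm2\mu_f$.

### B. Dilepton rate at finite magnetic field: one loop

Expanding Eq. (9), the coefficient of $b^2\,e^{-s_1K^2-s_2K'^2}$ in the integrand is

$$\frac13\big(s_1^3k_\perp^2+s_2^3k_\perp'^2\big)K\!\cdot\!K'-s_1s_2\,K\!\cdot\!K'+\big(s_1s_2-s_1^2-s_2^2\big)\,k_\perp\!\cdot\!k'_\perp .\tag{13}$$

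This agrees with the integrand of Ref. [6]. The terms with transverse loop momenta cannot be dropped even for $p_\perp=0$, because $k_\perp\sim M$ on the cut.

The mass derivatives also act on $K\cdot K'=M^2/2-\sigma$. At zero auxiliary masses this gives

$$s_i^3\,K\!\cdot\!K'\to\tfrac12M^2s_i^3+\tfrac32s_i^2,\qquad s_1s_2\,K\!\cdot\!K'\to\tfrac12M^2r+\tfrac12s .$$

We now use Eq. (7), together with $s_1^2+s_2^2=s^2-2r$ and $s_1^3+s_2^3=s^3-3sr$. The $b^2$ term of $\rho_V$ for one flavor is then $N_ce_f^2b_f^2/2\pi$ times

$$\Big[M^2\Big(\frac{s^2}6-r\Big)-s\Big]\Phi_0+2r\Phi_1+p_\perp^2\Big[\frac{M^2}6r^2\Phi_1+r\Phi_0-2r^2\Phi_2\Big].\tag{14}$$

The six derivatives are evaluated in Appendix A. With $\kappa=M^2/p^2$, the result is

$$\boxed{\;\rho_V=\frac{N_cM^2}{4\pi}\sum_fe_f^2\left\{\bar w+\frac{2b_f^2}{M^4}\Big[X_0+\frac{p_\perp^2}{M^2}X_\perp\Big]\right\}\;}\tag{15}$$

through second order in the field, where

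$$X_0=\frac23(w_1-w_0)+\kappa\,(w_1-w_0+\bar w),\tag{16}$$

$$X_\perp=-\frac43w_0-\frac23\kappa\,w_1+\frac{\kappa^2}{12}\big[w_2-7w_1+18(w_0-\bar w)\big].\tag{17}$$

The second term of Eq. (15) is the spectral function of the $B^2$ Taylor coefficient of the Matsubara correlator. The exact one-loop rate has a singularity at every Landau-level threshold, so the expansion describes the rate averaged over these thresholds. For $\mathbf p\parallel\mathbf B$, Appendix B shows that any fixed smooth average of the exact rate agrees with Eq. (15) up to ${\cal O}(b^4)$. The expansion is taken at fixed $M>0$ and does not apply to real photons.

We note three consequences, taking a common chemical potential from here on.

*(a) Pair at rest.* As $p\to0$, $X_0\to-\frac23w(0)+\frac16M^2w''(0)$. At zero chemical potential,

$$\frac{R(B)}{R(0)}=1-\frac43\frac{\Sigma_4}{\Sigma_2}\frac{(eB)^2}{M^4}\left[1+\frac{M^2}{8T^2\cosh^2(M/4T)}\right].\tag{18}$$

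In the kinematics of Ref. [5], the field therefore lowers the averaged rate at every $M/T$.

*(b) Elliptic flow.* At midrapidity, with the field normal to the reaction plane, $p_\perp^2=p_T^2\cos^2\phi$. Only the second harmonic appears at this order:

$$v_2=\frac{\Sigma_4}{2\Sigma_2}\,\frac{(eB)^2p_T^2}{M^6}\,\frac{X_\perp}{\bar w}.\tag{19}$$

*(c) Large mass.* When $\omega-p\gg T,|\mu_f|$, we have $\bar w,w_0\to1$ and $w_1,w_2\to0$, with exponentially small corrections. The field-dependent part becomes

$$\delta\rho_V=-\frac{N_c\Sigma_4(eB)^2}{3\pi}\,\frac{M^2+2p_\perp^2}{M^4}.\tag{20}$$

This term is independent of temperature and belongs to the weak-field expansion of the vacuum polarization [16]. We now compute its QCD correction, which does depend on the medium.

### C. Dilepton rate at finite magnetic field: QCD corrections

We take $M\gg\pi T,\,|\mu_f|,\,\sqrt{|eB|}$ at fixed $p/M$. We apply the OPE at spacelike $Q^2=-P^2$ and continue it to timelike momenta, as in Ref. [4]. Pure powers of $Q^2$ have no imaginary part at $M^2>0$. Only logarithms contribute, and these are fixed by the renormalization group.

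#### 1. Operators

The field enters the OPE through gauge-invariant operators containing $eF^{\mu\nu}$, which we count as order $a^0$. Under $P\to-P$, the symmetric part of the current product is even, so only operators of even dimension contribute. The dimension-two operator $F^{\mu\nu}$ is excluded by charge conjugation. Total derivatives have no expectation value in a homogeneous state, and $\bar\psi\,i\gamma\!\cdot\!D\psi$ vanishes for massless quarks. Three classes remain at dimension four.

*(a) Scalars.* These are $(eF)^2$ and the gluonic operator $G^2$, whose coefficient starts at order $a$. The trace anomaly, a combination of $[\beta(a)/a]G^2$ and $\beta_{\rm em}(a)F^2$, is scale independent [17]. The scale derivative of $aG^2$, including its mixing with $(eF)^2$, is therefore ${\cal O}(a^2)$. This class has no logarithm through order $a$.

*(b) Traceless four-index products $FF$ and $GG$.* These belong to the Lorentz representation $(2,0)+(0,2)$ and drop out of $\rho_V$ identically. No quark operator of dimension four has this spin. The gluonic coefficient and its mixing are each ${\cal O}(a)$, so this class has no logarithm through order $a$ in the full tensor either.

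*(c) Traceless stress tensors.* These are $O_f^{\alpha\beta}$ for each quark flavor, $O_g^{\alpha\beta}$ for the gluons, and that of the field:

$$O_\gamma^{\alpha\beta}=B^2\tau^{\alpha\beta},\qquad \tau^{\alpha\beta}=\tfrac12\,{\rm diag}(1,1,1,-1).$$

Only class (c) contributes at our order. It is convenient to normalize the photon operator as

$$\Theta_f^{\alpha\beta}=\frac43N_ce_f^2\,\frac{\alpha}{4\pi}\,O_\gamma^{\alpha\beta}=\frac{N_cb_f^2}{12\pi^2}\,\tau^{\alpha\beta}.\tag{21}$$

#### 2. Coefficient functions and evolution

The OPE is an operator relation. The coefficients of class (c) are therefore the second moments of the deep-inelastic coefficient functions of $F_2$ and $F_L$. With $\Pi^{\mu\nu}=g^{\mu\nu}-P^\mu P^\nu/P^2$,

$$G^{\mu\nu}\supset-\frac{4\,\Pi^{\mu\nu}}{Q^4}P_\alpha P_\beta\,({\cal F}_2-{\cal F}_L)^{\alpha\beta}+\frac4{Q^2}\,\Pi^\mu{}_\alpha\Pi^\nu{}_\beta\,{\cal F}_2^{\alpha\beta}.\tag{22}$$

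In the $\overline{\rm MS}$ scheme at $\bar\mu^2=Q^2$, the published moments [14, 18] give

$$\begin{aligned}{\cal F}_2&=\sum_fe_f^2\Big[\big(1+\tfrac13C_Fa\big)O_f-\tfrac12a\,O_g+\big(-\tfrac34+{\cal O}(a)\big)\Theta_f\Big],\\ {\cal F}_L&=\sum_fe_f^2\Big[\tfrac43C_Fa\,O_f+\tfrac23a\,O_g+\big(1+{\cal O}(a)\big)\Theta_f\Big].\end{aligned}\tag{23}$$

Let a dot denote $d/d\ln\bar\mu^2$. The operators evolve according to [14, 18]

$$\begin{aligned}\dot O_f&=\Big(1+\frac{37}9C_Fa\Big)\Theta_f-\frac83C_Fa\,O_f+\frac23a\,O_g+{\cal O}(a^2),\\ \dot O_g&=\sum_f\Big[-\frac{10}9C_Fa\,\Theta_f+\frac83C_Fa\,O_f-\frac23a\,O_g\Big]+{\cal O}(a^2),\end{aligned}\tag{24}$$

and $\dot\Theta_f=0$. The coefficients $37/9$ and $10/9$ come from the two-loop photon anomalous dimensions of Ref. [14], namely $\frac{148}{27}C_F=7.3086\ldots$ and $\frac{40}{27}C_F=1.9753\ldots$. As a check, the sum of the source terms is proportional to $1+3C_Fa$, which is the two-loop QED beta function required by momentum conservation.

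Under continuation, $\ln Q^2\to\ln M^2-i\pi$, so that

$${\rm Im}\,{\cal F}=-\pi\dot{\cal F}+\frac{\pi^3}{6}\dddot{\cal F}+\dots$$

The third derivative is ${\cal O}(a^2)$. Since $\dot a={\cal O}(a^2)$, the unspecified ${\cal O}(a)$ constants in Eq. (23) also drop out. We are left with

$$\dot{\cal F}_2=\sum_fe_f^2\Big[\Big(1+\frac{40}9C_Fa\Big)\Theta_f-\frac83C_Fa\,O_f+\frac23a\,O_g\Big],\qquad \dot{\cal F}_L=\frac43C_Fa\sum_fe_f^2\,\Theta_f,\tag{25}$$

evaluated at $\bar\mu=M$. The trace of Eq. (22) gives the leading power correction

$$\rho_V\supset-\frac{8\pi}{M^4}P_\alpha P_\beta\Big(\dot{\cal F}_2-\frac32\dot{\cal F}_L\Big)^{\alpha\beta}.\tag{26}$$

Because $P_\alpha P_\beta\tau^{\alpha\beta}=(M^2+2p_\perp^2)/2$, the order-$a^0$ part of Eq. (26) is exactly Eq. (20). The OPE and the direct calculation thus check each other in both normalization and angular dependence.

#### 3. Stress tensor of the magnetized quark gas

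In Eq. (25), $O_f$ and $O_g$ are multiplied by $a$. Their free expectation values suffice, provided they are renormalized in the same scheme as Eqs. (23) and (24). For the gluons,

$$\langle O_g^{\alpha\beta}\rangle=h_g\big(u^\alpha u^\beta-\tfrac14g^{\alpha\beta}\big),\qquad h_g=\frac{32\pi^2T^4}{45}.$$

For the quarks, a traceless symmetric tensor is determined by its contractions with null vectors $n=(1,\hat{\mathbf n})$. We therefore need $\langle\bar\psi\,\gamma\!\cdot\!n\;in\!\cdot\!D\,\psi\rangle$. We insert Eq. (2) and integrate over spatial momenta in $3-2\epsilon$ dimensions. The Gaussian averages are $\langle k_z^2\rangle=1/2s$ and $\langle k_x^2\rangle=\langle k_y^2\rangle=b/2t$, which give

$$n_\alpha n_\beta\langle O_f^{\alpha\beta}\rangle=-4N_cT\sum_{K_0}\int_0^\infty ds\,Z\left[\frac1{2s}-K_0^2-n_\perp^2\Big(\frac1{2s}-\frac b{\sinh2bs}\Big)\right],$$

$$Z=\frac{b\coth bs}{4\pi}\,(4\pi s)^{\epsilon-1/2}\,e^{-sK_0^2},\qquad K_0=(2l+1)\pi T+i\mu_f .$$

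These integrals are written for $|\mu_f|<\pi T$ and extend to other $\mu_f$ by analytic continuation.

The free pressure is ${\cal P}_f=-2N_cT\sum_{K_0}\int ds\,Z/s$. Differentiating it shows that the expression above equals $(T\partial_T+\mu_f\partial_{\mu_f}-n_\perp^2B\partial_B){\cal P}_f$. This identity holds for every $\epsilon$, so it survives minimal subtraction. Using $n_\alpha n_\beta\tau^{\alpha\beta}=n_\perp^2$, we obtain

$$\langle O_f^{\alpha\beta}\rangle=h_f\big(u^\alpha u^\beta-\tfrac14g^{\alpha\beta}\big)-{\mathfrak m}_f\,\tau^{\alpha\beta},\qquad h_f=(T\partial_T+\mu_f\partial_{\mu_f}){\cal P}_f,\qquad {\mathfrak m}_f=B\,\partial_B{\cal P}_f .\tag{27}$$

The $\overline{\rm MS}$ pressure is the standard one [19]. With $E_l=(k_z^2+2lb_f)^{1/2}$,

$${\cal P}_f=-\frac{N_cb_f^2}{24\pi^2}\Big[\ln\frac{\bar\mu^2}{2b_f}+1-12\zeta'(-1)\Big]+\frac{N_cb_fT}{4\pi^2}\sum_{l\ge0}(2-\delta_{l0})\sum_\pm\int_{-\infty}^\infty dk_z\,\ln\!\big(1+e^{-(E_l\pm\mu_f)/T}\big).\tag{28}$$

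For a weak field, expanding $\coth bs$ in $Z$ gives a $b^2$ term equal to $-\frac23N_cb_f^2$ times the fermionic sum-integral of $1/K^4$. That sum-integral is $[1/\epsilon+\ln(\bar\mu^2/\Lambda^2)]/16\pi^2$, where

$$\Lambda=4\pi T\exp\!\Big[{\rm Re}\,\psi\Big(\frac12+\frac{i\mu_f}{2\pi T}\Big)\Big].$$

At zero chemical potential, $\Lambda=\pi Te^{-\gamma_E}$. The field-dependent parts are therefore

$$\delta h_f=\frac{N_cb_f^2}{12\pi^2},\qquad {\mathfrak m}_f=-\frac{N_cb_f^2}{12\pi^2}\ln\frac{\bar\mu^2}{\Lambda^2}.\tag{29}$$

The scale dependence of Eq. (27) is then $\Theta_f$, as Eq. (24) requires.

#### 4. Rate at next-to-leading order

We insert Eqs. (25) and (27) into Eq. (26) and add the vacuum term:

$$\boxed{\begin{aligned}\rho_V={}&\frac{N_c\Sigma_2M^2}{4\pi}(1+3C_Fa)+\frac{4\pi a}{3}\,\frac{3M^2+4p^2}{M^4}\sum_fe_f^2\,\big(4C_Fh_f-h_g\big)\\&-\frac{M^2+2p_\perp^2}{M^4}\sum_fe_f^2\left[\frac{N_cb_f^2}{3\pi}\Big(1+\frac{22}9C_Fa\Big)+\frac{32\pi}3C_Fa\,{\mathfrak m}_f\right].\end{aligned}}\tag{30}$$

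Here $\bar\mu=M$, and the neglected terms are of order $a^2$ or come from operators of dimension six and higher. With Eq. (28), this result holds for any fixed $eB/T^2$. At $B=p=\mu_f=0$, its second term is $16\pi^2\alpha_s\Sigma_2T^4/9M^2$, in agreement with Ref. [4].

For $|eB|\ll T^2$, we use Eq. (29) and put $\ell=\ln(M^2/\Lambda^2)$. Dividing by the zero-field rate, including its factor $1+3C_Fa$, we find

$$\frac{R(B)}{R(0)}=1-\frac43\frac{\Sigma_4}{\Sigma_2}\frac{(eB)^2}{M^6}\left\{(M^2+2p_\perp^2)\Big[1-\frac{\alpha_s}\pi\Big(\frac89\ell+\frac5{27}\Big)\Big]-\frac{4\alpha_s}{9\pi}(3M^2+4p^2)\right\}.\tag{31}$$

For $u$, $d$ and $s$ quarks, $\Sigma_4/\Sigma_2=1/3$. The last term in the braces is a momentum structure that is absent at one loop.

The QCD correction is a large fraction of the magnetic term. For $p=\mu_f=0$, $M=15T$ and $\alpha_s=0.25$, we have $\ell\simeq4.3$, and the braces equal $0.58\,M^2$ instead of $M^2$.

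The elliptic flow follows from the coefficient of $p_\perp^2$:

$$v_2=-\frac23\frac{\Sigma_4}{\Sigma_2}\frac{(eB)^2p_T^2}{M^6}\Big[1-\frac{\alpha_s}\pi\Big(\frac89\ell+\frac5{27}\Big)\Big].\tag{32}$$

It is negative and falls as $M^{-6}$, which accounts for the nearly vanishing large-mass ellipticity in Ref. [9]. Its sign is opposite to the one found there at small mass and large $p_T$.

Equation (22) also gives the lepton angular distribution. For a pair at rest,

$$\rho^{ij}\supset-\frac{4\pi}{M^2}\Big[(\dot{\cal F}_2-\dot{\cal F}_L)^{00}\delta^{ij}-\dot{\cal F}_2^{ij}\Big].$$

The distribution in the angle $\theta$ between a lepton and the field is $1+\lambda_\theta\cos^2\theta$, with

$$\lambda_\theta=\frac{\rho^{xx}-\rho^{zz}}{\rho^{xx}+\rho^{zz}}=2\,\frac{\Sigma_4}{\Sigma_2}\frac{(eB)^2}{M^4}\Big[1-\frac{\alpha_s}\pi\Big(\frac89\ell-\frac{13}{27}\Big)\Big].\tag{33}$$

#### 5. Resummation of the logarithms

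When $\alpha_s\ell$ is not small, Eq. (24) must be integrated from $\Lambda$ to $M$ with $\dot a=-\beta_0a^2$, where $\beta_0=11-2n_f/3$. The evolution generates field-dependent expectation values of order $(eB)^2/a$. The initial values are of order $(eB)^2$, so they can be set to zero at leading-logarithmic accuracy.

Let $O_q=\sum_fO_f$ and $c_q=3n_f/(16+3n_f)$. The combinations

$$Y_{\rm ns}=\sum_f\Big(e_f^2-\frac{\Sigma_2}{n_f}\Big)O_f,\qquad Y_0=O_q+O_g,\qquad Y_+=O_q-c_qY_0$$

each obey $\dot Y=j-\nu\beta_0aY$ with a constant source $j$. The exponents are

$$\nu_{\rm ns}=\frac{32}{9\beta_0},\qquad \nu_0=0,\qquad \nu_+=\frac{32+6n_f}{9\beta_0}.$$

In units of $N_c(eB)^2\tau^{\alpha\beta}/12\pi^2$, the three sources are $\Sigma_4-\Sigma_2^2/n_f$, $\Sigma_2$ and $(1-c_q)\Sigma_2$. With $\chi=\alpha_s(M)/\alpha_s(\Lambda)$, the solution that vanishes at $\Lambda$ is

$$Y=\frac{j\,(1-\chi^{1+\nu})}{\beta_0\,a\,(1+\nu)},\qquad \dot Y=j\,H(\nu),\qquad H(\nu)=\frac{1+\nu\chi^{1+\nu}}{1+\nu}.\tag{34}$$

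At this accuracy ${\cal F}_2=Y_{\rm ns}+(\Sigma_2/n_f)(c_qY_0+Y_+)$, and $\dot{\cal F}_L$ is subleading. The one-loop term (20) is therefore multiplied by

$$\boxed{\;{\cal K}=(1-\xi)\,H(\nu_{\rm ns})+\xi\,c_q+\xi\,(1-c_q)\,H(\nu_+),\qquad \xi=\frac{\Sigma_2^2}{n_f\Sigma_4}.\;}\tag{35}$$

To first order, ${\cal K}=1-8\alpha_s\ell/9\pi$, which reproduces the logarithm in Eqs. (31)–(33).

For three flavors, $\xi=2/3$, $c_q=9/25$, $\nu_{\rm ns}=32/81$ and $\nu_+=50/81$. As $M\to\infty$ at fixed $T$, $\chi\to0$ and

$${\cal K}\to\frac{27}{113}+\frac{66}{131}\simeq0.743 .\tag{36}$$

The limit does not depend on the initial values, since these contribute to $\dot Y$ only a term proportional to $\alpha_s(M)^{1+\nu}$. It is thus independent of the medium.

Asymptotic freedom does not restore the free-quark result here. The field feeds the quark stress tensor at every scale, so that tensor grows as $1/\alpha_s$ and its ${\cal O}(\alpha_s)$ evolution remains of order one. This is the mechanism Witten found for the pointlike photon structure function [13].

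## IV. Conclusion

The magnetic correction to the equilibrium dilepton rate starts at order $(eB)^2$. We have obtained its complete one-loop value at arbitrary timelike kinematics, including the pair at rest considered in Ref. [5]. For large masses we have added the complete ${\cal O}(\alpha_s)$ correction to the leading power and resummed its logarithms. Interactions reduce the magnetic term, and a finite reduction remains as $M\to\infty$. The effect on the rate is small in absolute terms, being of relative order $(eB)^2/M^4$.

The large-mass results rest on the usual timelike continuation of the OPE and describe the rate averaged over Landau-level thresholds. We have assumed massless quarks, a fixed number of flavors, and a constant field in an equilibrium plasma. We have not computed the ${\cal O}(\alpha_s)$ correction at $M\sim T$. That requires the full two-loop correlator at second order in the field, and Eq. (31) gives the large-mass limit it must reproduce.

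## Appendix A: Mass derivatives of the cut

Completing the square in Eq. (5) gives

$$\Delta=\frac{M^2}4\lambda-\frac{M^2}{p^2}\Big(E-\frac{\omega\delta}{2M^2}\Big)^2,\qquad \lambda=1-\frac{4\sigma}{M^2}+\frac{\delta^2}{M^4}.$$

All quantities are linear in $w$ and involve it only on a finite interval. It is therefore enough to take $w=e^{2yE/p}$ with arbitrary $y$. Put $\eta=\omega y/p$, so that $\eta^2=(1+\kappa)y^2$. Let $g_j(z)=i_j(z)/z^j$, where $i_j$ is the modified spherical Bessel function. Then

$$\Phi_j=\Big(\frac{M^2}2\Big)^je^{\eta\delta/M^2}\,\lambda^{j+1/2}g_j(y\sqrt\lambda).\tag{A1}$$

We use $s=-\partial_\sigma$, $r=\frac14\partial_\sigma^2-\partial_\delta^2$ and

$$\partial_\lambda\big[\lambda^{j+1/2}g_j(y\sqrt\lambda)\big]=\tfrac12\lambda^{j-1/2}g_{j-1}(y\sqrt\lambda).$$

At $\sigma=\delta=0$, in units $M=1$ and with $g_j=g_j(y)$, this gives

$$\begin{aligned}r\Phi_j&=2^{-j}\big[g_{j-2}-g_{j-1}-\eta^2g_j\big],\\ r^2\Phi_j&=2^{-j}\big[g_{j-4}-2g_{j-3}+3g_{j-2}+\eta^2(6g_{j-1}-2g_{j-2})+\eta^4g_j\big].\end{aligned}\tag{A2}$$

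For the exponential weight, $\bar w=\sinh y/y$, $w_0=\cosh y$, $w_1=y^2\bar w$ and $w_2=y^2w_0$. The recurrence $g_{j-1}=(2j+1)g_j+y^2g_{j+1}$ yields

$$g_0=\bar w,\qquad g_{-1}=w_0,\qquad g_{-2}=w_1-w_0,\qquad g_{-3}=w_2-3w_1+3w_0,$$

$$y^2g_1=w_0-\bar w,\qquad y^4g_2=w_1-3(w_0-\bar w).$$

Hence

$$\begin{aligned}s\Phi_0&=\frac{2w_0}{M^2},&s^2\Phi_0&=\frac{4(w_1-w_0)}{M^4},\\ r\Phi_0&=-\frac{2w_0+\kappa w_1}{M^4},&r\Phi_1&=-\frac{\kappa(w_0-\bar w)}{2M^2},\\ r^2\Phi_1&=\frac{8w_0+4\kappa w_1+\kappa^2(w_2-w_1)}{2M^6},&r^2\Phi_2&=\frac{\kappa^2\,[w_1-3(w_0-\bar w)]}{4M^4}.\end{aligned}\tag{A3}$$

Substituting these into Eq. (14) gives Eqs. (16) and (17).

## Appendix B: Comparison with the Landau-level sum

For $p_\perp=0$, the transverse integral of Eq. (9) can be done exactly:

$$\int\frac{d^2k_\perp}{(2\pi)^2}\,{\cal N}=\frac1{4\pi}\int ds_1ds_2\,e^{-s_1K_\parallel^2-s_2K_\parallel'^2}\left[K_\parallel\!\cdot\!K'_\parallel\,\frac{b\cosh b(s_1-s_2)}{\sinh b(s_1+s_2)}+\frac{b^2}{\sinh^2b(s_1+s_2)}\right].$$

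Expanding the hyperbolic functions in exponentials produces two-dimensional loops with Landau-level masses. The imaginary part of each loop is $\Phi_{-1}(\sigma,\delta)/4$. For $2b<M^2$ there is no scattering cut, and the contribution of one flavor is

$$\frac{2\pi\rho_V}{N_ce_f^2}=b\sum_{l\ge0}\Big[4lb\,\Phi_{-1}(2lb,0)+\Big(\frac{M^2}2-(2l+1)b\Big)\sum_\pm\Phi_{-1}\big((2l+1)b,\pm2b\big)\Big].\tag{B1}$$

This has the level weights of Ref. [9] at $p_\perp=0$.

Now average over $\omega$ with a smooth function compactly supported in $\omega>p$. By Eq. (A1), $\Phi_{-1}$ equals $\theta(\lambda)\lambda^{-1/2}$ times a smooth function. For small $\delta$, $\partial_\omega\lambda\neq0$ at the threshold $\lambda=0$. The averaged $\Phi_{-1}$ is therefore smooth in $\sigma$ and $\delta$, and it vanishes at large $\sigma$.

We may then expand in $\delta=\pm2b$ and apply the Euler–Maclaurin formulas

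$$2b\sum_{l\ge0}f(2lb)=\int_0^\infty\! f\,d\sigma+bf(0)-\frac{b^2}3f'(0)+{\cal O}(b^4),$$

$$2b\sum_{l\ge0}f\big((2l+1)b\big)=\int_0^\infty\! f\,d\sigma+\frac{b^2}6f'(0)+{\cal O}(b^4).$$

The first sum in Eq. (B1) has $f(0)=0$, so no term linear in $b$ arises. The averaged right-hand side becomes

$$\frac{M^2}2\Phi_0+b^2\Big[-\frac12\Phi_{-1}-\frac{M^2}{12}\Phi_{-2}+\partial_\delta^2\big(M^2\Phi_0-2\Phi_1\big)\Big]+{\cal O}(b^4).\tag{B2}$$

Since $\partial_\delta^2=s^2/4-r$, the bracket equals Eq. (14) at $p_\perp=0$. This confirms $X_0$ for all $p$, $T$ and $\mu_f$.

## References

[1] V. Skokov, A. Yu. Illarionov and V. Toneev, Int. J. Mod. Phys. A **24**, 5925 (2009).

[2] L. D. McLerran and T. Toimela, Phys. Rev. D **31**, 545 (1985); H. A. Weldon, Phys. Rev. D **42**, 2384 (1990).

[3] M. Laine, arXiv:1310.0164.

[4] S. Caron-Huot, Phys. Rev. D **79**, 125009 (2009), arXiv:0903.3958.

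[5] A. Das, N. Haque, M. G. Mustafa and P. K. Roy, arXiv:1903.03528.

[6] A. Bandyopadhyay and S. Mallik, arXiv:1704.01364.

[7] N. Sadooghi and F. Taghinavaz, Annals Phys. **376**, 218 (2017).

[8] A. Das, A. Bandyopadhyay and C. A. Islam, Phys. Rev. D **106**, 056021 (2022).

[9] X. Wang and I. A. Shovkovy, Phys. Rev. D **106**, 036014 (2022); Phys. Rev. D **109**, 056008 (2024).

[10] H. He, B. Hou, X. Wang and M. Wei, arXiv:2607.11634.

[11] G. Basar, D. E. Kharzeev and E. V. Shuryak, arXiv:1402.2286.

[12] A. Bandyopadhyay, K. Redlich and C. Sasaki, arXiv:2610.18749.

[13] E. Witten, Nucl. Phys. B **120**, 189 (1977); W. A. Bardeen and A. J. Buras, Phys. Rev. D **20**, 166 (1979).

[14] S. Moch, J. A. M. Vermaseren and A. Vogt, Nucl. Phys. B **621**, 413 (2002), hep-ph/0110331, Sec. 3.

[15] J. Schwinger, Phys. Rev. **82**, 664 (1951); V. P. Gusynin, V. A. Miransky and I. A. Shovkovy, Nucl. Phys. B **462**, 249 (1996).

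[16] F. Karbstein, arXiv:1308.6184.

[17] S. L. Adler, J. C. Collins and A. Duncan, Phys. Rev. D **15**, 1712 (1977); J. C. Collins, A. Duncan and S. D. Joglekar, Phys. Rev. D **16**, 438 (1977).

[18] W. A. Bardeen, A. J. Buras, D. W. Duke and T. Muta, Phys. Rev. D **18**, 3998 (1978); S. A. Larin, P. Nogueira, T. van Ritbergen and J. A. M. Vermaseren, Nucl. Phys. B **492**, 338 (1997).

[19] P. Elmfors, D. Persson and B.-S. Skagerstam, Phys. Rev. Lett. **71**, 480 (1993); J. O. Andersen, W. R. Naylor and A. Tranberg, Rev. Mod. Phys. **88**, 025001 (2016).
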